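# Commutativity of the $q$-convolution on the line: an exact criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which pairs of functions commute under the $q$-convolution of Carnovale and Koornwinder. We work in the algebra of all lattice functions that are analytic at $0$ and whose $q$-Fourier integral converges absolutely everywhere. A Paley–Wiener theorem gives a complete invariant for commutation and classifies the maximal commutative subalgebras. A subalgebra with nonzero product is commutative if and only if its elements are determined by their moments. We also find the exact growth condition for moment determinacy, with no analyticity assumption, and the exact commutativity threshold for Carnovale's algebras. The Carnovale–Koornwinder theorem that the functions of strict type $>1/2$ form a commutative algebra is false as stated. We give an explicit counterexample, and our results replace that theorem.

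## 1. Introduction

### 1.1 Setting

Fix $0<q<1$ and $\gamma>0$. Put $L_\pm=\pm\gamma q^{\mathbb Z}$ and $L=L_+\cup L_-$. We use the $q$-notation of [GR]. For $f:L\to\mathbb C$ let
$$\int f=(1-q)\sum_{x\in L}|x|f(x),\qquad \mu_n(f)=q^{n(n+1)/2}\int x^nf,\qquad \nu_n(f)=q^{n(n+1)/2}\int|x^nf|.$$
All functions considered have every $\nu_n$ finite. Put
$$Df(x)=\frac{f(x)-f(qx)}x,\qquad \hat f(\xi)=\sum_{n\ge0}\frac{(-1)^n\mu_n(f)}{(q;q)_n}\,\xi^n .$$
Then $\hat f(-iy)$ is the $q$-Fourier transform of [CK]. The $q$-convolution of [CK], adapted from Kempf and Majid [KM], is
$$f*g=\hat f(D)g=\sum_{n\ge0}\frac{(-1)^n\mu_n(f)}{(q;q)_n}D^ng .$$
The substitution $f\mapsto\gamma f(\gamma\,\cdot)$ carries this product to the one with $\gamma=1$.

A function has *type* $\alpha>0$ if $\mu_n(f)=O(q^{\alpha n^2/2}b^n)$ for some $b$, and *strict type* $\alpha$ if the same holds for $\nu_n(f)$. These are the "left types" of [CK]. Let $\mathcal S_\alpha$ be the space of functions of strict type $\alpha$ that are holomorphic on a strip around $\mathbb R$, and let $\mathcal S_{>c}=\bigcup_{\alpha>c}\mathcal S_\alpha$. A linear space is *determinate* if its only element with all moments zero is $0$.

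### 1.2 Previous results

The main theorem of Carnovale and Koornwinder [CK, Theorem 6.4 and Remark 6.6] asserts that $\mathcal S_{>c}$ is a commutative algebra for $1/2\le c<1$, and that $\mathcal S_\alpha$ is commutative exactly when it is determinate. They prove that $\mathcal S_{>1/2}$ is determinate (Lemma 6.1). They also consider the Gaussian
$$G(x)=1/(-x^2;q^2)_\infty .$$
For a nonzero entire $f\in\mathcal S_{>1/2}$, they show that $f(q^{-n}x)$ does not commute with $G$ when $n$ is large (Theorem 6.5).

Carnovale [C] observed that determinate subalgebras are commutative, and that the converse fails among functions for which $\hat f$ is merely required to be entire. She showed that two point masses commute exactly when they lie on the same half-line. She also introduced the spaces
$$\mathcal M_s=\Big\{G(x)\sum_{n\ge0} h_nx^n:\ h_n=O(s^nq^{n^2/2})\Big\}$$
and proved determinacy and commutativity of the associated algebras for $s<1$. Ostrovska and Turan [OT] gave determinacy criteria for the different problem of probability densities on the half-lattice $L_+$.

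The main theorem of [CK] is used in [C] and quoted in [BB], and I know of no correction. However, Theorem 5 below shows that $\mathcal S_{>1/2}$ is neither commutative nor closed under $*$. Thus the theorem cannot be improved by enlarging its function class. We replace it by a necessary and sufficient condition, valid on a much larger class.

### 1.3 New results

Let $\mathcal A$ be the space of $f:L\to\mathbb C$ such that

* **(A1)** $f(x)=\sum_n a_n(f)x^n$ for all small $x\in L$, with a convergent power series;
* **(A2)** $\nu_n(f)^{1/n}\to0$.

This is the class $\mathcal H^{\rm D}\mathcal I_\gamma^{s\mathcal E}$ of [C]. It contains $\mathcal S_\alpha$ for every $\alpha>0$.

Let $\mathcal E$ be the ring of entire functions. Let $\mathcal O\supset\mathcal E$ be the ring of germs at infinity of functions holomorphic on some set $\rho<|\xi|<\infty$. It is an integral domain, and we write $\mathcal K$ for its field of fractions. For $f\in\mathcal A$ define
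$$H_f^\pm(\xi)=\sum_{x\in L_\pm}xf(x)(qx\xi;q)_\infty,\qquad P_f(\xi)=\sum_{n\ge0}\frac{(q;q)_n\,a_n(f)}{\xi^{n+1}},$$
$$B_f^\pm=(1-q)(H_f^\pm-P_f)\in\mathcal O .$$
Both $H_f^\pm$ and $P_f$ are versions of Hahn's $q$-Laplace transform [H]. Taking their difference cancels the boundary term at $0$ in summation by parts.

**Theorem 1 (Paley–Wiener theorem).** The space $\mathcal A$ is an associative algebra under $*$. The map $f\mapsto(B_f^+,B_f^-)$ is a linear bijection of $\mathcal A$ onto
$$\mathcal P=\{(B^+,B^-)\in\mathcal O^2:\ B^+-B^-\in\mathcal E,\ \ B^\pm(1/y)=0\text{ for all small }y\in L_\pm\}.$$
Moreover $\hat f=B_f^+-B_f^-$ and $B^\pm_{f*g}=\hat f\,B_g^\pm$.

For $f\ne0$ define the *slope* $\sigma(f)=B_f^+/B_f^-\in\mathcal K\cup\{\infty\}$. Let $\mathcal C_\sigma$ consist of $0$ and all functions of slope $\sigma$.

**Theorem 2 (main theorem).**

(a) Two nonzero functions $f,g\in\mathcal A$ commute if and only if $\sigma(f)=\sigma(g)$. In particular, commutation is an equivalence relation on $\mathcal A\setminus\{0\}$.

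(b) For $f,g\in\mathcal A$, we have $f*g=0$ if and only if $\hat f=0$ or $g=0$.

(c) The map $\sigma\mapsto\mathcal C_\sigma$ is a bijection from $\mathcal K\cup\{\infty\}$ onto the set of maximal commutative subalgebras of $\mathcal A$. Each is a left ideal. The algebra $\mathcal C_1=\{f:\hat f=0\}$ has zero product. Every other $\mathcal C_\sigma$ is isomorphic, by $f\mapsto\hat f$, to a nonzero ideal of $\mathcal E$.

(d) A subalgebra of $\mathcal A$ whose product is not identically zero is commutative if and only if it is determinate.

(e) Condition (A2) cannot be relaxed to $\limsup\nu_n(f)^{1/n}\le\varepsilon$ for any $\varepsilon>0$. Under that condition (b), (d) and the transitivity in (a) all fail.

So the principle "commutative if and only if determinate", proposed in [CK] for one chain of spaces, holds for every subalgebra of $\mathcal A$ with nonzero product.

The next theorem removes all regularity from [CK, Lemma 6.1] and replaces "strict type $>1/2$" by the exact condition.

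**Theorem 3 (determinacy).**

(a) Let $f:L\to\mathbb C$ satisfy $\liminf_n(q^{-n^2/4}\nu_n(f))^{1/n}=0$. Then, with $\sup\emptyset=0$,
$$\sup\{|x|:f(x)\ne0\}=\limsup_n\Big|\int x^nf\Big|^{1/n}.$$

(b) Let $(W_n)$ be any positive sequence. The space $\{f:\nu_n(f)=O(W_n)\}$ is determinate if and only if $\liminf_n(q^{-n^2/4}W_n)^{1/n}=0$. Otherwise it contains a nonzero entire function with all moments zero.

**Theorem 4 (explicit algebras).**

(a) There is an entire function $e$ of strict type $1/2$ with $\hat e=1$, while no function of strict type $>1/2$ has transform $1$. The set $\{F(D)e:F\in\mathcal E\}$ is a maximal commutative subalgebra of $\mathcal A$. It has unit $e$, consists of entire functions, and is mapped isomorphically onto $\mathcal E$ by $f\mapsto\hat f$.

(b) The space $\mathcal M_s$ is determinate if and only if $s<q^{-1/2}$. The space $\{f\in\mathcal M_s:\hat f\in\mathcal E\}$ is a commutative algebra if and only if $s<q^{-1/2}$.

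(c) No nonzero entire function in $\mathcal A$ commutes with $G$.

The new range in (b) is $1\le s<q^{-1/2}$; failure at $q^{-1/2}$ is implicit in [CK, Example 6.7]. Part (c) removes both the dilation and the type restriction from [CK, Theorem 6.5].

**Theorem 5 (correction to [CK]).**

(a) Let $\gamma=1$, $w(x)=(q^2x^2;q^2)_\infty$ and $v(x)=x^2w(x)$. Both functions are entire and lie in $\mathcal S_1$, but
$$(v*w-w*v)(0)=2(1-q)(q^2;q^2)_\infty\neq0 .$$

(b) If $0\ne f\in\mathcal A$ has strict type $>1/2$, then $f*f$ does not have type $>1/2$. Hence $\mathcal S_{>1/2}$ contains no nonzero subalgebra.

(c) If $f\in\mathcal A$ has type $\alpha$ and $g\in\mathcal A$ has strict type $\beta\le1$, then $f*g$ has strict type $\alpha\beta/(\alpha+\beta)$. In particular $\mathcal S_{>0}$ is a subalgebra of $\mathcal A$.

The proofs do not use the convolution estimates of [CK] or [C]. We freely use Euler's identities [GR, (II.1), (II.2)]:
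$$\sum_n\frac{z^n}{(q;q)_n}=\frac1{(z;q)_\infty}\quad(|z|<1),\qquad \sum_n\frac{q^{n(n-1)/2}z^n}{(q;q)_n}=(-z;q)_\infty .$$

## 2. Functional calculus for $D$

Put $E(t)=(-qt;q)_\infty$, so that $E(t/q)=(1+t)E(t)$. For $R>0$, Euler's identity gives
$$\int|f(x)|E(R|x|)=\sum_n\frac{\nu_n(f)}{(q;q)_n}R^n. \tag{1}$$
Thus (A2) says that (1) is finite for all $R$. In that case $H_f^\pm$ are entire, and
$$\hat f(\xi)=\int f(x)E(-x\xi)=(1-q)\big(H_f^+(\xi)-H_f^-(\xi)\big). \tag{2}$$

For $r\in L_+$ and $R\ge1$, let $X_{r,R}$ be the space of functions on $L$ that equal a power series $\sum a_nx^n$ for $|x|\le r$ and have finite norm
$$\|f\|_{r,R}=E(Rr)\sum_n|a_n|r^n+\sum_{x\in L,\ |x|>r}|xf(x)|E(R|x|).$$
This is a weighted $\ell^1$ space. Point evaluations are continuous on it, and
$$\int|f(x)|E(R|x|)\le(1+2r)\|f\|_{r,R}. \tag{3}$$
By (1), $\mathcal A=\bigcup_r\bigcap_RX_{r,R}$.

**Lemma 6.** The operator $D$ has norm at most $K_rR$ on $X_{r,R}$, where $K_r$ depends only on $r$. Consequently, for $F=\sum F_n\xi^n\in\mathcal E$, the series $F(D)$ converges absolutely in operator norm, maps $\mathcal A$ to itself, and satisfies
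$$\|F(D)g\|_{r,R}\le\|g\|_{r,R}\sum_n|F_n|(K_rR)^n. \tag{4}$$
If $g$ is entire, or holomorphic on a strip $|\operatorname{Im}x|<a$, then so is $F(D)g$.

*Proof.* Write $\|f\|_{r,R}=S+T$ for the two terms of the norm. Since $a_n(Df)=(1-q^{n+1})a_{n+1}(f)$, the first term for $Df$ is at most $S/r$. Substituting $y=qx$, the second term is at most
$$\frac Tr+\sum_{|y|\ge r}|f(y)|(1+R|y|)E(R|y|)\le\frac Tr+\Big(\frac1r+R\Big)(T+2rS).$$
This proves the norm bound and (4).

For the last assertion, let $Q$ be a closed rectangle centred at $0$ inside the domain of $g$. The function $Dg$ is holomorphic on the same domain. The maximum principle gives
$$\sup_Q|Dg|\le \frac{2}{\operatorname{dist}(0,\partial Q)}\sup_Q|g|.$$
Hence $\sum F_nD^ng$ converges uniformly on $Q$. ∎

We also need an identity of formal power series, which is [CK, Lemma 4.1]. For every $f$ satisfying (A1) and having finite $\nu_n$,
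$$\widehat{Df}(\xi)=\xi\hat f(\xi). \tag{5}$$
Indeed, $\int Df=0$ by telescoping. For $n\ge1$, a change of variable gives $\int x^nDf=(1-q^{-n})\int x^{n-1}f$, that is, $\mu_n(Df)=-(1-q^n)\mu_{n-1}(f)$.

## 3. Proof of Theorem 1

**The product formula.** Let $f\in\mathcal A$. Fix $\xi$ and put $k(x)=(x\xi;q)_\infty$. Since $k(qx)=k(x)+x\xi k(qx)$,
$$x\,Df(x)\,k(qx)=\xi\,xf(x)k(qx)+\big[f(x)k(x)-f(qx)k(qx)\big].$$
Sum over $L_+$ or over $L_-$. The bracket telescopes to $-a_0(f)$, because $fk\to0$ at infinity by (1). Hence
$$H^\pm_{Df}=\xi H_f^\pm-a_0(f).$$
Directly from the definition, $P_{Df}=\xi P_f-a_0(f)$. Therefore $B^\pm_{Df}=\xi B_f^\pm$.

For $1/r<|\xi|\le R$, the functionals $g\mapsto B_g^\pm(\xi)$ are continuous on $X_{r,R}$. Lemma 6 now gives
$$B^\pm_{F(D)g}=F\,B_g^\pm\qquad(F\in\mathcal E,\ g\in\mathcal A). \tag{6}$$
By (2), $\hat g=B_g^+-B_g^-$, so also $\widehat{F(D)g}=F\hat g$. Taking $F=\hat f$ proves the product formula. Associativity follows:
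$$(f*g)*h=(\hat f\hat g)(D)h=\hat f(D)\hat g(D)h=f*(g*h).$$

**The image lies in $\mathcal P$.** Let $y\in L_\pm$. The factor $(qx/y;q)_\infty$ vanishes at $x=yq^{-j}$ for $j\ge1$. Hence
$$H_f^\pm(1/y)=(q;q)_\infty\sum_{j\ge0}\frac{yq^jf(yq^j)}{(q;q)_j}. \tag{7}$$
For small $y$, insert the power series of $f$. The double sum converges absolutely, and Euler's identity gives
$$H_f^\pm(1/y)=\sum_na_n(f)\,y^{n+1}\frac{(q;q)_\infty}{(q^{n+1};q)_\infty}=P_f(1/y).$$
So $B_f^\pm(1/y)=0$. Also $B_f^+-B_f^-=\hat f$ is entire.

**Injectivity.** Suppose $B_f^+=B_f^-=0$. Comparing Laurent coefficients gives $P_f=0$ and $H_f^\pm=0$. In particular $f$ vanishes near $0$. If $f\ne0$, choose $y$ of least modulus with $f(y)\ne0$. For the sign of $y$, (7) gives $H_f^\pm(1/y)=(q;q)_\infty\, yf(y)\ne0$, a contradiction.

**Surjectivity.** Let $(B^+,B^-)\in\mathcal P$. The negative-power parts of the two Laurent series coincide. Write this common part as
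$$-(1-q)\sum_n(q;q)_na_n\xi^{-n-1}.$$
Then $\sum|a_n|r^n<\infty$ for some $r\in L_+$. Define $f_0(x)=\sum a_nx^n$ for $|x|\le r$ and $f_0(x)=0$ otherwise. Then $f_0\in\mathcal A$. After subtracting $(B_{f_0}^+,B_{f_0}^-)$, we may assume that $B^+$ and $B^-$ are entire.

Fix one sign. It suffices to find $f\in\mathcal A$, supported in $L_\pm$ and vanishing near $0$, with $(1-q)H_f^\pm=B^\pm$. The other component of the image of such an $f$ is zero.

Choose $y\in L_\pm$ such that $B^\pm$ vanishes at $1/(yq^j)$ for all $j\ge1$. These points are exactly the zeros of $E(-y\xi)$, and they are simple. Hence
$$B^\pm(\xi)=E(-y\xi)A(\xi),\qquad A\in\mathcal E.$$
Put $z_k=q^k/y$ and $p_j(\xi)=\prod_{0\le k<j}(\xi-z_k)$. We claim the Newton expansion
$$A(\xi)=\sum_{j\ge0}c_jp_j(\xi),\qquad c_j=\frac1{2\pi i}\oint_{|z|=T}\frac{A(z)}{p_{j+1}(z)}\,dz\quad(T>|z_0|).$$
To prove it, insert
$$\frac1{z-\xi}=\sum_{j<J}\frac{p_j(\xi)}{p_{j+1}(z)}+\frac{p_J(\xi)}{p_J(z)(z-\xi)}$$
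into Cauchy's formula, with $T>|\xi|+|z_0|$. On the circle, $|p_J(z)|\ge T^J(|z_0|/T;q)_\infty$, while $|p_J(\xi)|\le(|\xi|+|z_0|)^J$. So the remainder tends to $0$. The same lower bound, with $T$ arbitrarily large, shows that $|c_j|^{1/j}\to0$.

Now put $x_j=yq^{-j}$ for $j\ge0$. Then
$$E(-x_j\xi)=(-y)^jq^{-j(j-1)/2}\,p_j(\xi)\,E(-y\xi).$$
Define $f$ by
$$(1-q)\,x_jf(x_j)=c_j(-y)^{-j}q^{j(j-1)/2},$$
and $f=0$ elsewhere. For every $R>0$,
$$\int|f(x)|E(R|x|)=E(R|y|)\sum_j|c_j|\prod_{k<j}(R+|z_k|)<\infty .$$
Hence $f\in\mathcal A$, and $(1-q)H_f^\pm=E(-y\xi)\sum_j c_jp_j=B^\pm$. ∎

## 4. Proof of Theorem 2

**(a)** By Theorem 1, for either sign,
$$B^\pm_{f*g-g*f}=(B_f^+-B_f^-)B_g^\pm-(B_g^+-B_g^-)B_f^\pm=B_f^+B_g^--B_f^-B_g^+ .$$
By injectivity, $f$ and $g$ commute exactly when this determinant vanishes. This means $\sigma(f)=\sigma(g)$.

**(b)** We have $f*g=0$ if and only if $\hat fB_g^+=\hat fB_g^-=0$. Since $\mathcal O$ is an integral domain, this means $\hat f=0$ or $g=0$.

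**(c)** Write $\sigma=U/V$ with $(U,V)\in\mathcal O^2\setminus\{(0,0)\}$. Then
$$\mathcal C_\sigma=\{f\in\mathcal A:VB_f^+=UB_f^-\}.$$
This is a linear space, and by (6) it is stable under every $F(D)$ with $F\in\mathcal E$. So it is a left ideal, and its image under $f\mapsto\hat f$ is an ideal of $\mathcal E$.

We show that $\mathcal C_\sigma\ne\{0\}$. First, there is a nonzero $Z\in\mathcal O$ with $Z(U-V)\in\mathcal E$. If $U=V$, take $Z=1$. Otherwise choose $\rho$ such that $U-V$ is holomorphic on a neighbourhood of $\{|\xi|\ge\rho\}$. Its zeros in this set have no finite accumulation point. By Weierstrass's theorem there is a nonzero entire function $Z_0$ with these zeros and multiplicities. Take $Z=Z_0/(U-V)$.

The function $\Theta(\xi)=E(\gamma\xi)E(-\gamma\xi)$ vanishes at $1/y$ for all small $y\in L$. So $(\Theta ZU,\Theta ZV)$ is a nonzero element of $\mathcal P$. Its preimage has slope $\sigma$.

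By (a), each $\mathcal C_\sigma$ is commutative, and every commutative subalgebra lies in one of them. They are nonzero and meet pairwise in $\{0\}$. Hence they are exactly the maximal commutative subalgebras.

Finally, $f\in\mathcal C_1$ if and only if $\hat f=B_f^+-B_f^-=0$. So $\mathcal C_1$ has zero product, and the homomorphism $f\mapsto\hat f$ is injective on every other $\mathcal C_\sigma$.

**(d)** Every commutator has transform $0$, so a determinate subalgebra is commutative. Conversely, a commutative subalgebra with nonzero product lies in some $\mathcal C_\sigma$ with $\sigma\ne1$, which is determinate.

**(e)** We rescale an example from [C, §3]. Let $t=1/\varepsilon$ and $h(x)=1/(itx;q)_\infty$. In the sum on the left of (1), the ratio of the terms at $x/q$ and at $x$ is
$$\frac{1+R|x|}{q\,|1-itx/q|}\longrightarrow\frac Rt\qquad(|x|\to\infty).$$
Hence $\limsup\nu_n(h)^{1/n}=\varepsilon$. We have $Dh=ith$, so (5) gives $(\xi-it)\hat h=0$. Thus $\hat h=0$, and
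$$h*u=0,\qquad u*h=\hat u(it)\,h\qquad(u\in\mathcal A). \tag{8}$$

Let $g$ be the indicator function of the point $\gamma$. Its transform $(1-q)\gamma E(-\gamma\xi)$ does not vanish at $it$. Put $f=(D-it)g$, so that $\hat f=(\xi-it)\hat g\ne0$.

Then $f*h=h*f=0$, so (b) fails. The span of $h$ and the convolution powers of $f$ is a commutative algebra with $f*f\ne0$. It is not determinate, so (d) fails. Finally, $f$ commutes with both $g$ and $h$, but $g*h\ne0=h*g$. ∎

## 5. Proof of Theorem 3

**(a)** Put $M_n=\int|x^nf|$ and $\rho=\limsup|\int x^nf|^{1/n}$. By hypothesis, $(q^{n^2/4}M_n)^{1/n}\to0$ along a subsequence. Clearly $\rho\le\sup\{|x|:f(x)\ne0\}$.

For the reverse inequality we may assume $\rho<\infty$. Fix $t>\rho$ and $R\in L_+$. We use polynomial truncations of the cut-off function from [CK, Lemma 6.1]:
$$\phi_N(x)=\prod_{k=1}^N(1-q^{2k}x^2/R^2),\qquad 0\le N\le\infty .$$
Since $|\int x^nf|\le Ct^n$ for all $n$, expanding the product gives, for finite $N$,
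$$\Big|\int x^l\phi_Nf\Big|\le Ct^l(-q^2t^2/R^2;q^2)_\infty=C't^l, \tag{9}$$
with $C'$ independent of $l$ and $N$.

Let $|x|=Rq^{-j}$ with $j\ge1$. If $j\le N$, then $\phi_N(x)=0$. If $j>N$, the $k$-th factor has modulus at most $q^{2k}x^2/R^2$. In both cases
$$|\phi_N(x)|\le q^{N(N+1)}|x/R|^{2N}.$$
Fix $l$, and for $n\ge l$ take $N=\lfloor(n-l)/2\rfloor$. Then $2N+l\le n$ and $N(N+1)\ge((n-l)^2-1)/4$. Therefore
$$\int_{|x|>R}|x^l\phi_Nf|\le q^{((n-l)^2-1)/4}R^{\,l-n}M_n,$$
which tends to $0$ along the subsequence.

On $[-R,R]$ we have $0<\phi_\infty\le\phi_N\le1$. Dominated convergence and (9) now give
$$\Big|\int_{|x|\le R}x^l\phi_\infty f\Big|\le C't^l\qquad(l\ge0). \tag{10}$$
The function
$$S(z)=(1-q)\sum_{x\in L,\ |x|\le R}\frac{|x|\phi_\infty(x)f(x)}{z-x}$$
is meromorphic on $\mathbb C\setminus\{0\}$. By (10), its expansion at infinity converges for $|z|>t$, so it has no poles there. Hence $f(x)=0$ for $t<|x|\le R$. Let $R\to\infty$ and $t\downarrow\rho$.

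**(b)** If the lower limit is $0$, the space is determinate by (a).

For the converse, work first on the lattice with $\gamma=1$. There $w(x)=(q^2x^2;q^2)_\infty$ vanishes for $|x|>1$, and $0<w\le1$ for $|x|\le1$. For $m=0,1$ define the even entire functions
$$u_m(x)=\sum_{j\ge0}\frac{(-1)^jq^{j^2+2mj}}{(q^2;q^2)_j}\,w(q^jx).$$
(Using Euler's identity in this way to annihilate moments is a standard device; see [OT].) Since $\int|x^nw(q^jx)|\le2q^{-j(n+1)}$, completing the square gives
$$\nu_n(u_m)\le Cq^{n(n+1)/2}\sum_{j\ge0}q^{j^2-j(n+1)}=O(q^{n^2/4}). \tag{11}$$
Termwise integration and Euler's identity give
$$\int x^{2k}u_m=(q^{2m-2k};q^2)_\infty\int x^{2k}w, \tag{12}$$
which vanishes for $k\ge m$. So all moments of $u_0$ vanish, while $u_0(0)=(q;q^2)_\infty\ne0$.

Now let $\gamma$ be arbitrary, and suppose the lower limit is positive. Then $W_n\ge c^{n+1}q^{n^2/4}$ for some $c>0$ and all $n$. Choose $y\in L_+$ with $y\le c$. The entire function $u_0(x/y)$ has zero moments on $L$, and its strict moments are $O(y^nq^{n^2/4})=O(W_n)$. ∎

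## 6. Proof of Theorem 4

**(a)** By rescaling we may take $\gamma=1$. By (12), $\int u_1>0$ and all higher moments of $u_1$ vanish. So $e=u_1/\int u_1$ has $\hat e=1$, and it has strict type $1/2$ by (11). A function of strict type $>1/2$ with transform $1$ would vanish identically by Theorem 3(a), which is absurd.

We have $e*f=f$ for all $f$. So if $f\in\mathcal A$ commutes with $e$, then $f=f*e=\hat f(D)e$. Conversely, $F(D)e\in\mathcal C_{\sigma(e)}$ by (6). Hence
$$\mathcal C_{\sigma(e)}=\{F(D)e:F\in\mathcal E\}.$$
The function $F(D)e$ has transform $F$, and it is entire by Lemma 6.

**(b)** Suppose first that $c=sq^{1/2}<1$. Put
$$G_j(x)=(ix;q)_j\,G(x)=\frac1{(iq^jx;q)_\infty(-ix;q)_\infty}.$$
We claim that
$$\mathcal M_s=\Big\{\sum_jd_jG_j:\ d_j=O(c^j)\Big\}. \tag{13}$$
By definition, $\mathcal M_s$ consists of the functions $G(x)\sum_nb_nq^{n(n-1)/2}(ix)^n$ with $b_n=O(c^n)$. The finite $q$-binomial theorem and the $q$-Vandermonde sum [GR, (II.4), (II.6)] give
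$$(z;q)_j=\sum_{n\le j}(-1)^n{j\brack n}_q q^{n(n-1)/2}z^n,\qquad z^n=\sum_{j\le n}(-1)^j{n\brack j}_q q^{j(j+1)/2-nj}(z;q)_j .$$
So we pass between the two expansions by
$$b_n=(-1)^n\sum_{j\ge n}{j\brack n}_q d_j,\qquad d_j=(-1)^j\sum_{n\ge j}{n\brack j}_q q^{(n-j)(n-j-1)/2}\,b_n .$$
The $q$-binomial coefficients are at most $1/(q;q)_\infty$, and $|(z;q)_j|\le(-|z|;q)_\infty$. Since $c<1$, both rearrangements converge absolutely, and both maps preserve the bound $O(c^n)$. This proves (13).

If $j$ is the least index with $d_j\ne0$, then at $x=-iq^{-j}$ the entire function $\sum_k d_k(ix;q)_k$ takes the value $d_j(q^{-j};q)_j\ne0$. Since $G$ has a pole there,
$$\sum_kd_kG_k\ \text{ has a pole unless all }d_k=0. \tag{14}$$
In particular the coefficients are unique, and $\mathcal M_s$ is a Banach space with norm $\sup_jc^{-j}|d_j|$. For real $x$ we have $|G_j(x)|\le1/|(ix;q)_\infty|$, and this majorant has finite absolute moments (see §4(e)). So point evaluations on $L$ and all moments are continuous on $\mathcal M_s$.

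From $G_j(qx)=(1-iq^jx)(1+ix)G_j(x)$ we get
$$(iD+q^j)G_j=G_{j+1}. \tag{15}$$
Thus $D$ is bounded on $\mathcal M_s$. So $F(D)$ preserves $\mathcal M_s$ for every $F\in\mathcal E$, and $\widehat{F(D)f}=F\hat f$ by (5). It follows that $\{f\in\mathcal M_s:\hat f\in\mathcal E\}$ is an algebra whose commutators have zero moments. It remains to prove determinacy.

By (5) and (15), $f=\sum d_jG_j$ satisfies, as a formal power series,
$$\hat f=\hat G\,\Phi,\qquad \Phi(\xi)=\sum_jd_j\prod_{0\le k<j}(i\xi+q^k).$$
If $|\xi|\le\rho$ and $\rho\ge1$, the product has modulus at most $(-1;q)_\infty\rho^j$. So the series for $\Phi$ converges locally uniformly on the disc $|\xi|<1/c$, which contains all the points $iq^k$ with $k\ge0$. If $\hat f=0$, then $\Phi=0$, because $\hat G(0)>0$. Evaluating at $i,iq,iq^2,\dots$ gives successively $d_0=d_1=d_2=\dots=0$.

Now suppose $s\ge q^{-1/2}$. Then $\mathcal M_s$ contains
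$$h(x)=(-ix;q)_\infty G(x)=1/(ix;q)_\infty,$$
and $\hat h=0$ by §4(e). So $\mathcal M_s$ is not determinate.

The ratio test in (1) shows that $G\in\mathcal A$. From $DG=-xG$ and (5) we get $\mu_{2k}(G)=q^{2k}(1-q^{2k-1})\mu_{2k-2}(G)$. The odd moments vanish, so
$$\hat G(\xi)=\hat G(0)\,(-q^2\xi^2;q^2)_\infty .$$
Hence $\hat G(i)\ne0$, and (8) gives $G*h\ne0=h*G$.

**(c)** Let $0\ne f\in\mathcal A$ be entire. Then $G*f$ is entire by Lemma 6, and nonzero by Theorem 2(b). On the other hand, $f*G=\hat f(D)G$ lies in $\mathcal M_1$. By (14), it is either zero or meromorphic with a pole. By the identity theorem the two products cannot agree on $L$. ∎

## 7. Proof of Theorem 5

**(a)** On $L$, both $w$ and $v$ are bounded and vanish outside $[-1,1]$. So they have strict type $1$. Put $\kappa=2(1-q)(q^2;q^2)_\infty$. Euler's identities give
$$\int x^{2k}w=\kappa\sum_{j\ge0}\frac{q^{j(2k+1)}}{(q^2;q^2)_j}=\frac{\kappa}{(q^{2k+1};q^2)_\infty},\qquad a_{2k}(w)=a_{2k+2}(v)=\frac{(-1)^kq^{k^2+k}}{(q^2;q^2)_k}.$$
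Therefore
$$\mu_{2k}(v)=\frac{\kappa\, q^{2k^2+k}}{(q^{2k+3};q^2)_\infty},\qquad \mu_{2k+2}(w)=q^{4k+3}\mu_{2k}(v).$$
Since $(D^ng)(0)=(q;q)_na_n(g)$, we have $(f*g)(0)=\sum_n(-1)^n\mu_n(f)a_n(g)$. Hence
$$(v*w-w*v)(0)=\kappa\sum_{k\ge0}\frac{(-1)^kq^{3k^2+2k}(1-q^{4k+3})}{(q^2;q^2)_k\,(q^{2k+3};q^2)_\infty}.$$
Sylvester's identity, which is the limit $b,c,d\to\infty$ of [GR, (II.20)], states that
$$\sum_{k\ge0}\frac{(-a)^kp^{k(3k-1)/2}(1-ap^{2k})}{(p;p)_k\,(ap^k;p)_\infty}=1\qquad(0<a,p<1).$$
With $p=q^2$ and $a=q^3$, the commutator takes the value $\kappa$ at $0$. Being entire, it is nonzero at all small points of $L$.

For (b) and (c) we use a standard growth fact (cf. [R]). Let $\lambda=\log(1/q)$. An entire function $F=\sum F_n\xi^n$ satisfies $F_n=O(q^{\alpha n^2/2}b^n)$ for some $b$ if and only if
$$\log\max_{|\xi|=R}|F(\xi)|\le\frac{(\log R)^2}{2\alpha\lambda}+O(\log R)\qquad(R\to\infty). \tag{16}$$
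One direction follows by completing the square in $\sum q^{\alpha n^2/2}(bR)^n$. The other is Cauchy's estimate at $R=q^{-\alpha n}$.

**(b)** Suppose $f*f$ has type $\eta>1/2$. Then $\hat f^{\,2}$ satisfies (16) with $\alpha=\eta$, so $\hat f$ satisfies it with $\alpha=2\eta>1$. Hence $|\int x^nf|^{1/n}\to0$. Theorem 3(a) gives $f=0$, a contradiction.

**(c)** Choose $r$ with $g\in X_{r,R}$ for all $R$. The function $E$ satisfies (16) with $\alpha=1$, and $\beta\le1$. So (1) and (16) give
$$\log\|g\|_{r,R}\le\frac{(\log R)^2}{2\beta\lambda}+O(\log R).$$
Combining (1), (3), (4) and (16),
$$\log\sum_n\frac{\nu_n(f*g)}{(q;q)_n}R^n\le\Big(\frac1\alpha+\frac1\beta\Big)\frac{(\log R)^2}{2\lambda}+O(\log R).$$
By (16) again, $f*g$ has strict type $\alpha\beta/(\alpha+\beta)$. Holomorphy on a strip is preserved by Lemma 6. ∎

**Where the argument of [CK] fails.** Lemma 3.5 of [CK] bounds $\int|x^kDg|$ by a constant, independent of $k$, times $\int|x^kg|+r^k$. Here $r$ lies within the disc on which $g$ is given by its power series. The proof omits the factor $q^{-k}$ produced by the shift $x\mapsto qx$. If $g$ is the indicator of a lattice point $y>r$, the left side has order $(y/q)^k$, while the claimed bound is $O(y^k)$.

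That lemma leads to [CK, Proposition 5.8], which says that $f*g$ keeps the strict type of $g$, and from there to Theorem 6.4. The correct law is Theorem 5(c), the same law that [CK, Proposition 4.6] gives for non-strict types. It yields strict type at most $1/2$, which by Theorem 3(b) is not enough to force a commutator to vanish.
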